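\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Ex}[Thm]{\indent Example}
\newtheorem{Cons}[Thm]{\indent Construction}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\FV}{\mathfrak{V}}
\newcommand{\FW}{\mathfrak{W}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\FZ}{\mathfrak{Z}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adm}{adm}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rad}{Rad}
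\DeclareMathOperator{\Stab}{Stab}
\newcommand{\longto}{\longrightarrow}
\newcommand{\isoto}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title{From Borel--Serre to Baily--Borel: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof that the Borel--Serre compactification of a Shimura
variety maps continuously onto the Baily--Borel compactification, that the
fibres are again of Borel--Serre type, and that at neat level the map is a
locally trivial stratified fibration over every stratum.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14G35 (11F75, 32M15).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The \emph{Baily--Borel compactification} $M^*$ of a Shimura variety
\cite{BB,AMRT} is projective, but singular. The \emph{Borel--Serre
compactification} $M^{BS}$ \cite{BS} is not algebraic, but at neat level it is
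a manifold with corners. Zucker \cite{Z} showed that the two are linked by a
continuous map $p^K : M^{BS} \to M^*$. If $(G,\FX)$ are the underlying Shimura
data, then $p^K$ descends from a map $p$ between the spaces
\[
\FX^{BS} = \coprod_Q e(Q) \quad \text{and} \quad \FX^* = \coprod_{Q_j} F_j \; .
\]
The faces $e(Q)$ are indexed by all parabolic subgroups of $G$, and the strata
$F_j$ by the \emph{admissible} ones. Each admissible $Q_j$ comes with a normal
subgroup $P_j$ and a projection $\tilde{\pi}_j : \FX \to F_j$ \cite{P}.

We shall prove Zucker's theorem in the precise form given to it by Wildeshaus
\cite{W}. This form has three parts.
\begin{enumerate}
\item[(A)] For every parabolic $Q$, exactly one admissible $Q_j$ satisfies
$P_j \subset Q \subset Q_j$. The projection $\tilde{\pi}_j$ induces a map
$e(Q) \to F_j$, and these maps constitute the unique continuous extension
$p : \FX^{BS} \to \FX^*$ of the identity of $\FX$ \cite[Thm.~4.5, 4.14]{W}.
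\item[(B)] The fibres of $p$ over $F_j$ are the manifolds with corners attached
to a space of type $S-\BQ$ under a subgroup $C_j$ of $Q_j$. Over the whole of
$F_j$, the map $p$ is a trivial fibration, equivariantly and compatibly with
the faces \cite[Thm.~6.9, 7.17, 7.20]{W}.
\item[(C)] The fibres of $p^K$, with their stratifications, are arithmetic
quotients of those of $p$. At neat level, $p^K$ is a locally trivial stratified
fibration over each stratum of $M^*$. The same holds for the \emph{reductive}
Borel--Serre compactification \cite[Thm.~6.23, 7.24]{W}.
\end{enumerate}

In \cite{Z}, and later in \cite[Part~III]{BJ}, the map is obtained from the
general theory of Satake compactifications; one then has to recognize $M^*$ as
one of these. The proof in \cite{W} avoids this detour. It computes the
geodesic action in terms of the weight co-characters of the boundary
components, and deduces from this computation an estimate on imaginary parts
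\cite[Thm.~2.9, Cor.~4.11, 4.12]{W}. The fibres and the trivializations are
treated separately, the latter through a splitting theorem for mixed Shimura
data. Versions of (B) and (C) without the stratifications go back to
\cite[(3.8)]{Z} and \cite[Thm.~5.8]{G}; see also \cite[(3.5)]{Z2}.

Our proof uses neither general Satake compactifications, nor a formula for the
geodesic action, nor a splitting of mixed Shimura data. Two observations take
their place. (1)~Let $C$ be an open cone, $u \in C$, and let $d$ be any vector.
If $g$ is a linear automorphism of $C$ whose inverse is small enough, then
\[
gu - d = g \, (u - g^{-1} d) \in C \; .
\]
This is the only estimate needed for (A). (2)~A Levi subgroup of $Q_j$ is an
almost direct product of two factors, and the face $e(Q_j)$ splits accordingly.
The geodesic actions that matter over $F_j$ move only one factor. This gives
the fibres and the trivialization in a single step. The trivialization involves
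no base point and is equivariant under all of $Q_j(\BQ)$, so that (C) follows by
passing to the quotient.

The formula for $p$, the group $C_j$, and the plan of testing continuity on the
neighbourhoods described by Pink are taken from \cite{W}. The contraction of a
unipotent radical by a split torus, to which we apply (1), is the basic
mechanism of reduction theory \cite[Sect.~12]{B}. Comparisons of Siegel sets
with cylindrical sets, close in spirit to our Proposition~\ref{key}, are
classical (cmp.\ \cite{Ba,B1}). The leaves used in (2) are orbits of a factor of
the Levi quotient under the extended geodesic action of Saper
\cite[Sect.~7]{S}.

The article is organized as follows. Section~\ref{S1} states what we use of the
constructions of $\FX^{BS}$ and $\FX^*$. These facts are also the starting point
of \cite{W}, and none of them relates the two spaces to each other.
Sections~\ref{S2}, \ref{S3} and \ref{S4} prove (A), (B) and (C), respectively.
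At neat level, the arithmetic group named in \cite{W} in the description of the
fibres must in general be replaced by a subgroup of finite index
(Example~\ref{ex}). No result of \cite{W} enters our proofs. We do not revisit
its results on mixed Shimura data, on functoriality, or on contractible
immersions.

\medskip

{\bf Conventions}: Algebraic groups and parabolic subgroups are defined over
$\BQ$, while Levi subgroups and their subgroups are defined over $\BR$. We write
$H^0$, $\Rad(H)$ and $\Rad^u(H)$ for the neutral component, the radical and the
unipotent radical of $H$. Groups act on the left, and ``analytic'' means real
analytic.

\section{Corners and boundary components}
\label{S1}

In this section we recall the two spaces to be compared. We also separate the
connected components of $\FX$ from the symmetric space (Lemma~\ref{comp}), and
record one group-theoretic fact (Lemma~\ref{rad}).

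Let $(G,\FX)$ be pure Shimura data \cite[Def.~2.1]{P}, and write $h_x$ for the
morphism from the Deligne torus attached to $x \in \FX$. As in \cite{W}, we
assume:
\begin{enumerate}
\item[$(+)$] $Z(G)^0$ is isogenous to the product of a $\BQ$-split torus and a
torus whose group of real points is compact.
\end{enumerate}
For $H$ connected and reductive, let $D(H)$ be the symmetric space of Cartan
involutions of $H^{ad}_\BR$.

\begin{Lem} \label{comp}
For any pure Shimura data, $x \mapsto ([x], \Int(h_x(i)))$ is a
$G(\BR)$-equivariant analytic isomorphism
$\FX \isoto \pi_0(\FX) \times D(G)$.
\end{Lem}

\begin{proof}
The Hodge types of $\Lie G$ are among $(-1,1)$, $(0,0)$, $(1,-1)$, and
$x \mapsto h_x$ has finite fibres. So the stabilizers of $x$ and of
$\Int(h_x(i))$ have the same Lie algebra, namely the part of type $(0,0)$. Each
component of $\FX$ is therefore a covering of $D(G)$, which is simply connected.
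\end{proof}

Let $H$ be a connected linear algebraic group. A \emph{space of type $S-\BQ$}
under $H$ \cite[Sect.~2]{BS} is a homogeneous space $E$ under $H(\BR)$, together
with Levi subgroups $L_y$ of $H_\BR$, for $y \in E$, such that
\[
L_{gy} = g L_y g^{-1} \quad \text{and} \quad
\Stab_{H(\BR)}(y) = T_y(\BR) K_y \; .
\]
Here $K_y$ is maximal compact in $L_y(\BR)$, and $T_y \subset L_y$ lifts the
maximal $\BQ$-split torus of $\Rad(H)/\Rad^u(H)$. Such a space is connected.
Let $Q$ be a parabolic subgroup of $H$.

\begin{enumerate}
\item[(BS1)] \emph{Geodesic action} \cite[Sect.~1, 3, 4.2]{BS}.
The group $Q(\BR)^0$ is transitive on $E$. The Cartan involution $\theta_y$ of
$L_y$ with respect to $K_y$ preserves all normal algebraic subgroups of $L_y$.
It preserves exactly one Levi subgroup $L_{y,Q}$ of $Q_\BR$ contained in $L_y$.
Divide the maximal $\BQ$-split torus of $\Rad(Q)/\Rad^u(Q)$ by that of
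$\Rad(H)/\Rad^u(H)$, and let $A_Q$ be the neutral component of the real points
of the quotient. For $a \in A_Q$, let
\[
a_y \in L_{y,Q}(\BR) \cap \Rad(Q)(\BR)^0
\]
be a lift of $a$. Then $a \cdot y := a_y y$ is an action of $A_Q$ on $E$, which
commutes with $Q(\BR)$. Thus $a \cdot (qy) = q a_y y$ for $q \in Q(\BR)$.

\item[(BS2)] \emph{Corners} \cite[Sect.~4, 5, 7, 8.3]{BS}.
The simple roots identify $A_Q$ with $(0,\infty)^J$, for a finite set $J$. Each
weight of $A_Q$ in the Lie algebra of $\Rad^u(Q)/\Rad^u(H)$ is a non-empty
product of simple roots. The parabolics $R \supset Q$ correspond to the subsets
$J_R \subset J$. The corner $E(Q)$ is the quotient of $(0,\infty]^J \times E$ by
the relations $(ab,y) \sim (a, b \cdot y)$, for $b \in A_Q$. It is the disjoint
union of the faces $e(R) = A_R \backslash E$, for $R \supset Q$. Explicitly, if
$J_R$ is the set of infinite coordinates of $a$, and if $a' \in A_Q$ agrees with
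$a$ outside $J_R$, then
\begin{equation} \label{corner}
[a,y] = A_R \cdot (a' \cdot y) \in e(R) \; .
\end{equation}
The corners form an open covering of $E^{BS} = \coprod_Q e(Q)$. This is a
contractible Hausdorff analytic manifold with corners, in which $E$ is dense,
and to which the action of $H(\BQ)$ extends.

\item[(BS3)] \emph{Faces} \cite[Sect.~3.9, Prop.~7.3]{BS}.
With the Levi subgroups $L_{y,Q}$, the face $e(Q)$ is of type $S-\BQ$ under $Q$.
Its closure in $E^{BS}$ is $\coprod_{R \subset Q} e(R)$, and is identified with
$e(Q)^{BS}$, face by face.
\end{enumerate}
Dividing each face $e(Q)$ by $\Rad^u(Q)(\BR)$ gives the quotient space $E^{rBS}$
of $E^{BS}$ \cite{Z1}.

By $(+)$, the space $D(G)$ is of type $S-\BQ$ under $G$. Put
\[
\FX^{BS} := \pi_0(\FX) \times D(G)^{BS} \; , \quad
\FX^{rBS} := \pi_0(\FX) \times D(G)^{rBS} \; ,
\]
with the diagonal action of $G(\BQ)$. These are the spaces of \cite{W}, where
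the action of $G(\BR)$ on the factor $D(G)$ alone is called the \emph{extended}
action. From now on, $e(Q) = A_Q \backslash \FX$ and $\FX(Q)$ denote the faces
and the corners of $\FX^{BS}$.

A parabolic $Q_j$ of $G$ is \emph{admissible} if its image in each $\BQ$-simple
factor of $G^{ad}$ is either maximal proper or the whole factor.

\begin{enumerate}
\item[(BB1)] \emph{Boundary components} \cite[4.7--4.13]{P}.
To $Q_j$ belong a connected normal subgroup $P_j$, with
$W_j := \Rad^u(P_j) = \Rad^u(Q_j)$, and finitely many mixed Shimura data
$(P_j,\FX_j)$. The group $Q_j(\BR)$ acts on $F_j := \coprod \FX_j/W_j$,
compatibly with conjugation of the morphisms $h_z$. There is a
$Q_j(\BR)$-equivariant analytic map $\tilde{\pi}_j : \FX \to F_j$, which is
bijective on $\pi_0$. For $Q_j = G$, it is the identity of $\FX$.

\item[(BB2)] \emph{Imaginary part} \cite[4.14, 4.15]{P}.
There are a subgroup $U_j \subset W_j$, normal in $Q_j$, and a map
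$\im_j : \FX \to i \Lie U_j(\BR)$, equivariant for the adjoint action of
$Q_j(\BR)$. The image of a connected component $\FX^0$ of $\FX$ is an open cone
$C(\FX^0,P_j)$.

\item[(BB3)] \emph{Incidence} \cite[4.17, Rem.~(ii) after Cor.~4.20]{P}.
Write $Q_j \preceq Q_k$ if some $(P_j,\FX_j)$ is a boundary component of some
$(P_k,\FX_k)$. This implies $P_j \subset P_k$. The relation can be tested on
each $\BQ$-simple factor of $G^{ad}$. In such a factor, it totally orders the
admissible parabolics containing a given minimal parabolic.

\item[(BB4)] \emph{Satake topology} (\cite[Thm.~4.9]{BB}, \cite[6.1, 6.2]{P}).
The space $\FX^* = \coprod F_j$ is Hausdorff, and induces the usual topology on
each $F_j$. The group $G(\BQ)$ acts by homeomorphisms, permuting the $F_j$ as it
permutes the $Q_j$. For $x \in \FX^0$, a fundamental system of neighbourhoods of
$z = \tilde{\pi}_j(x)$ is given by the sets
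\begin{equation} \label{nbhd}
\FU = \bigcup_{Q_k \succeq Q_j} \tilde{\pi}_k(\FV) \; , \quad \text{where} \quad
\FV = \FX^0 \cap \tilde{\pi}_j^{-1}(\FY) \cap \im_j^{-1}(B) \; .
\end{equation}
Here $\FY$ is a neighbourhood of $z$ in $F_j$, and $B$ is a positive multiple of
a convex core of $C(\FX^0,P_j)$. All we need to know about $B$ is that
$B \ne \emptyset$ and $B + C(\FX^0,P_j) \subset B$.
\end{enumerate}

Put $H_j := (P_j/W_j)^{ad}$. The connected group $Q_j$ acts on $H_j$ by inner
automorphisms. This defines $\rho_j : Q_j \to H_j$, with $\rho_j(P_j) = H_j$. Put
\[
C_j := (\ker \rho_j)^0 \; .
\]
Then $C_j/W_j$ is the connected centralizer of $P_j/W_j$ in $Q_j/W_j$, as in
\cite[Def.~4.9]{W}. By (BB1), and Lemma~\ref{comp} applied to the pure data
$(P_j,\FX_j)/W_j$,
\begin{equation} \label{F}
F_j = \pi_0(\FX) \times D(H_j) \; .
\end{equation}
The group $Q_j(\BR)$ acts diagonally, on the second factor through $\rho_j$. In
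particular, $\tilde{\pi}_j$ is surjective.

\begin{Lem} \label{rad}
The map $Q \mapsto C_j \cap Q$ is an inclusion-preserving bijection from the
parabolics satisfying $P_j \subset Q \subset Q_j$ to the parabolics of $C_j$.
For such $Q$, we have $\Rad(Q) = \Rad(C_j \cap Q)$, and $\Rad(Q)(\BR)^0$ acts
trivially on $F_j$.
\end{Lem}

\begin{proof}
Since $H_j$ is semi-simple, $C_j$ contains $\Rad(Q_j)$, and $Q_j/\Rad(Q_j)$ is
the almost direct product of the images of $C_j$ and $P_j$. This gives the
bijection. The quotient $Q/(C_j \cap Q) = Q_j/C_j$ is semi-simple, so the two
radicals agree. Finally, $C_j(\BR)^0$ acts trivially on both factors
of~\eqref{F}.
\end{proof}

\section{The map $p$ and its continuity}
\label{S2}

This section proves (A). Both the choice of the stratum that receives a given
face (Theorem~\ref{adm}) and the continuity of $p$ (Theorem~\ref{cont}) come
from the following statement.

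\begin{Prop} \label{key}
Let $Q$ be a parabolic with $P_j \subset Q \subset Q_j$. Let $x \in \FX^0$ and
$z = \tilde{\pi}_j(x)$, and let $\FV$ be as in~\eqref{nbhd}. Then there are an
open neighbourhood $\Omega$ of $1$ in $Q(\BR)^0$ and a number $t > 0$ such that
\[
a \cdot (qx) \in \FV \quad \text{for all} \;\; q \in \Omega \; , \;
a \in (t,\infty)^J \subset A_Q \; .
\]
\end{Prop}

\begin{proof}
Choose $\Omega$ relatively compact, with $\Omega z \subset \FY$. For
$q \in \Omega$ and $a \in A_Q$, we have $a \cdot (qx) = gx$, where
$g := q a_x \in Q(\BR)^0$. By Lemma~\ref{rad}, $a_x$ fixes $z$, and so
$\tilde{\pi}_j(gx) = qz \in \FY$.

Put $C := C(\FX^0,P_j)$ and $u := \im_j(x) \in C$, and pick $d \in B$. Then
\[
\im_j(gx) - d = \Ad(g) \bigl( u - \Ad(a_x)^{-1} \Ad(q)^{-1} d \bigr) \; .
\]
The vectors $\Ad(q)^{-1} d$, for $q \in \Omega$, form a bounded subset of
$i \Lie U_j(\BR)$. Since $U_j \subset \Rad^u(Q_j) \subset \Rad^u(Q)$, the operator
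$\Ad(a_x)^{-1}$ tends to zero on this space when all coordinates of $a$ tend to
infinity (BS2). As $C$ is open, there is thus a $t$ such that the vector in
parentheses lies in $C$ for all $q \in \Omega$ and $a \in (t,\infty)^J$. But
$\Ad(g)$ preserves $C$, hence $\im_j(gx) \in d + C \subset B$.
\end{proof}

\begin{Thm} \label{adm}
For each parabolic $Q$ of $G$, there is exactly one admissible parabolic
$\adm(Q) = Q_j$ with $P_j \subset Q \subset Q_j$. It is the least element, for
$\preceq$, among the admissible parabolics containing $Q$.
\end{Thm}

\begin{proof}
By (BB3), the admissible $Q_k \supset Q$ form a product of finite chains, and so
have a least element $Q_j$. We have $P_j \subset P_k \subset Q_k$ for each of
them, and their intersection is $Q$. Hence $P_j \subset Q$.

Now let $Q_j$ be any admissible parabolic with $P_j \subset Q \subset Q_j$, and
fix $x \in \FX$. In~\eqref{nbhd}, the term $Q_k = G$ shows that
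$\FV \subset \FU$. By Proposition~\ref{key}, the point $a \cdot x$ therefore
converges in $\FX^*$ to a point of $F_j$ when all coordinates of $a \in A_Q$ tend
to infinity. As $\FX^*$ is Hausdorff, this determines $Q_j$.
\end{proof}

We come to the main result of the section.

\begin{Thm} \label{cont}
The formula
\[
p(A_Q \cdot x) := \tilde{\pi}_j(x) \; , \quad \text{where} \;\; Q_j = \adm(Q) \; ,
\]
defines a continuous map $p : \FX^{BS} \to \FX^*$, which is the only continuous
extension of the identity of $\FX$. It is surjective and $G(\BQ)$-equivariant,
it satisfies
\[
p^{-1}(F_j) = \coprod_{P_j \subset Q \subset Q_j} e(Q) \; ,
\]
and it factors through a continuous map $p^r : \FX^{rBS} \to \FX^*$.
\end{Thm}

\begin{proof}
The group $\Rad(Q)(\BR)^0$ contains the elements $a_x$, for $a \in A_Q$, as well
as $\Rad^u(Q)(\BR)$. So by Lemma~\ref{rad}, $p$ is well defined and factors
through $\FX^{rBS}$.

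Let us prove continuity at $A_Q \cdot x$. Take a neighbourhood $\FU$ of
$\tilde{\pi}_j(x)$ as in~\eqref{nbhd}, and $\Omega$ and $t$ as in
Proposition~\ref{key}. The set $\Omega x$ is open in $\FX$, because $Q(\BR)^0$ is
transitive on $\FX^0$. The quotient map by a group action is open, so the image
$\FW$ of $(t,\infty]^J \times \Omega x$ in $\FX(Q)$ is an open neighbourhood of
$A_Q \cdot x$. Consider a point $w = [a,qx]$ of $\FW$, lying in the face $e(R)$.
Replace the infinite coordinates of $a$ by $t+1$. Then \eqref{corner} and
Proposition~\ref{key} show that $w = A_R \cdot y$ for some $y \in \FV$. The
parabolic $Q_k := \adm(R)$ contains $Q$, so that $Q_k \succeq Q_j$ by
Theorem~\ref{adm}. Hence $p(w) = \tilde{\pi}_k(y) \in \FU$.

Uniqueness and equivariance follow, since $\FX$ is dense in the source and the
target is Hausdorff. The remaining claims result from Theorem~\ref{adm} and the
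surjectivity of the $\tilde{\pi}_j$.
\end{proof}

\section{The fibres of $p$, and triviality over the strata}
\label{S3}

This section proves (B). We split the face $e(Q_j)$ into a product
(Proposition~\ref{split}), and then attach the corners (Theorem~\ref{triv}).

Fix an admissible parabolic $Q_j$, and put $E := A_{Q_j} \backslash D(G)$. Thus
$e(Q_j) = \pi_0(\FX) \times E$, and $E$ is of type $S-\BQ$ under $Q_j$ by (BS3).
For $y \in E$, the symbols $L_y$, $T_y$, $K_y$ and $\theta_y$ refer to this
structure. Maximal compact subgroups of $L_y(\BR)$ being conjugate, $K_y$ meets
every closed normal subgroup with finitely many components in a maximal compact
subgroup.

\begin{Cons} \label{cons}
The reductive group $L_y$ is the almost direct product of $C_j \cap L_y$ and of
a unique connected semi-simple normal subgroup, which $\rho_j$ maps isogenously
onto $H_{j,\BR}$. Let $N_y$ be the neutral component of the group of real points
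of this second factor.

For $n \in N_y$, we have $L_{ny} = L_y$, hence $N_{ny} = N_y$. So the sets
$N_y y$, which we call \emph{leaves}, form a partition of $E$. Let
\[
\lambda : E \longto \FZ_j
\]
be the projection to the set of leaves. To the leaf $\lambda(y)$, we attach the
Levi subgroup $C_j \cap L_y$ of $C_{j,\BR}$.

The group $N_y$ is a finite covering of $H_j(\BR)^0$. Its maximal compact
subgroup $K_y \cap N_y$ therefore fixes exactly one point $\sigma(y)$ of
$D(H_j)$, and is the full stabilizer of that point in $N_y$. This defines
\[
\sigma : E \longto D(H_j) \; .
\]
No choice was made. So $Q_j(\BR)$ acts on $\FZ_j$, and $\lambda$ and $\sigma$ are
equivariant.
\end{Cons}

\begin{Prop} \label{split}
(a)~The map $(\lambda,\sigma) : E \to \FZ_j \times D(H_j)$ is an analytic
isomorphism. \\[0.1cm]
(b)~The space $\FZ_j$ is of type $S-\BQ$ under $C_j$. \\[0.1cm]
(c)~Let $Q \in \adm^{-1}(Q_j)$. Under $(\lambda,\sigma)$, the geodesic action on
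$E$ indexed by $Q$ becomes the product of the geodesic action on $\FZ_j$ indexed
by $C_j \cap Q$ and the trivial action on $D(H_j)$. \\[0.1cm]
(d)~In terms of~\eqref{F}, the restriction of $p$ to $e(Q_j)$ is
$\mathrm{id}_{\pi_0(\FX)} \times \sigma$.
\end{Prop}

\begin{proof}
(a): the group $N_y$ is transitive on $D(H_j)$, and the stabilizer
$K_y \cap N_y$ of $\sigma(y)$ fixes $y$. So $\sigma$ maps each leaf bijectively
to $D(H_j)$, which means that $(\lambda,\sigma)$ is bijective. The stabilizer of
$\lambda(y)$ is the closed subgroup $T_y(\BR) K_y N_y$, so that $\FZ_j$ is an
analytic manifold. An equivariant analytic bijection with homogeneous source has
constant rank, and is thus an isomorphism.

(b): we have $Q_j(\BR)^0 = C_j(\BR)^0 N_y$, so $C_j(\BR)$ is transitive on
$\FZ_j$. By Lemma~\ref{rad}, $\Rad(Q_j) = \Rad(C_j)$. Hence $T_y$ lies in
$C_j \cap L_y$, and plays the same role for $C_j$ as for $Q_j$. As $C_j(\BR)$ acts
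trivially on $D(H_j)$, part~(a) gives
\[
\Stab_{C_j(\BR)}(\lambda(y)) = \Stab_{C_j(\BR)}(y)
= T_y(\BR) \bigl( K_y \cap C_j(\BR) \bigr) \; ,
\]
and $K_y \cap C_j(\BR)$ is maximal compact in $(C_j \cap L_y)(\BR)$.

(c): by Lemma~\ref{rad}, intersecting with $C_j$ changes neither $\Rad(Q)$ nor
$\Rad(Q_j)$. So both geodesic actions are actions of the same group
$A_Q/A_{Q_j}$, with the same simple roots as coordinates. The group
$C_j \cap L_{y,Q}$ is a Levi subgroup of $(C_j \cap Q)_\BR$, contained in
$C_j \cap L_y$ and stable under $\theta_y$. It is thus the one that (BS1) attaches
to $\lambda(y)$. It contains $a_y$, because $\Rad(Q) \subset C_j$. Hence $a_y$
also serves as the lift $a_{\lambda(y)}$, and
\[
\lambda(a \cdot y) = a_y \lambda(y) = a \cdot \lambda(y) \; , \quad
\sigma(a \cdot y) = a_y \sigma(y) = \sigma(y) \; .
\]

(d): this restriction is induced by $\tilde{\pi}_j$, so it is
$Q_j(\BR)$-equivariant and preserves the first coordinate. A point
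$(\varepsilon,y)$ of $\pi_0(\FX) \times E$ is fixed by the connected group
$K_y \cap N_y$. So is its image, which must therefore be
$(\varepsilon,\sigma(y))$.
\end{proof}

By Lemma~\ref{rad}, the faces of $\FZ_j^{BS}$ are indexed by the groups
$C_j \cap Q$, for $Q \in \adm^{-1}(Q_j)$. We denote them by $e_j(Q)$. Since
$Q_j(\BQ)$ normalizes $C_j$, its action on $\FZ_j$ extends to $\FZ_j^{BS}$ and to
$\FZ_j^{rBS}$ by transport of structure. We can now state the main result of
this section.

\begin{Thm} \label{triv}
(a)~The map $(\lambda,p) : e(Q_j) \to \FZ_j \times F_j$ extends uniquely to an
isomorphism of analytic manifolds with corners
\[
p^{-1}(F_j) \isoto \FZ_j^{BS} \times F_j \; .
\]
This isomorphism is $Q_j(\BQ)$-equivariant and turns $p$ into the second
projection. For $Q \in \adm^{-1}(Q_j)$, it maps $e(Q)$ onto $e_j(Q) \times F_j$,
equivariantly for $Q(\BR)$. \\[0.1cm]
(b)~It induces a $Q_j(\BQ)$-equivariant homeomorphism
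$(p^r)^{-1}(F_j) \isoto \FZ_j^{rBS} \times F_j$ over $F_j$, compatible with the
faces.
\end{Thm}

\begin{proof}
(a): by (BS3), the closure of $e(Q_j)$ is $\pi_0(\FX) \times E^{BS}$. By
Theorem~\ref{cont}, $p^{-1}(F_j)$ is its open subset
\[
\pi_0(\FX) \times \bigcup_{P_j \subset Q \subset Q_j} E(Q) \; .
\]
A corner is built from the geodesic action alone. So Proposition~\ref{split}
extends $(\lambda,\sigma)$ to isomorphisms
\[
E(Q) \isoto \FZ_j(C_j \cap Q) \times D(H_j) \; , \quad
[a,y] \longmapsto \bigl( [a,\lambda(y)], \sigma(y) \bigr) \; ,
\]
which are $Q(\BR)$-equivariant and respect the faces. They agree on overlaps,
since $E$ is dense. The faces on the two sides correspond bijectively, so these
maps glue to an isomorphism onto $\FZ_j^{BS} \times D(H_j)$. Now multiply by
$\pi_0(\FX)$ and use~\eqref{F}. Uniqueness, $Q_j(\BQ)$-equivariance and the
claim on $p$ can be checked on the dense subset $e(Q_j)$. There they hold by
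Construction~\ref{cons} and Proposition~\ref{split}~(d).

(b): the groups $Q$ and $C_j \cap Q$ have the same unipotent radical
(Lemma~\ref{rad}), so the isomorphism from (a) matches the two equivalence
relations. Both sides of (b) carry the quotient topology. On the left, this is
because $p^{-1}(F_j)$ is a saturated open subset of the saturated closed set
$\overline{e(Q_j)}$. On the right, it is because $F_j$ is locally compact.
\end{proof}

\begin{Cor} \label{fibre}
Let $z \in F_j$. With the extended action of $C_j(\BR)$ and the Levi subgroups
$C_j \cap L_{x,Q_j}$, the space $A_{Q_j} \backslash \tilde{\pi}_j^{-1}(z)$ is of
type $S-\BQ$ under $C_j$. Its inclusion into $e(Q_j)$ extends uniquely to an
isomorphism
\[
\bigl( A_{Q_j} \backslash \tilde{\pi}_j^{-1}(z) \bigr)^{BS} \isoto p^{-1}(z) \; ,
\]
which is equivariant for the extended action of $C_j(\BQ)$, and maps the face
indexed by $C_j \cap Q$ onto $p^{-1}(z) \cap e(Q)$. The fibres of $p$ over $F_j$
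are contractible, and canonically isomorphic to each other.
\end{Cor}

\begin{proof}
Write $z = (\varepsilon,s)$ as in~\eqref{F}. By Proposition~\ref{split}, the
space in question is $\{\varepsilon\} \times \sigma^{-1}(s)$, and $\lambda$
identifies it with $\FZ_j$, compatibly with $C_j(\BR)$ and with the Levi
subgroups. Now restrict Theorem~\ref{triv}~(a) to the fibre over $z$.
Equivariance follows by density, and contractibility from (BS2).
\end{proof}

\begin{Rem}
Theorem~\ref{triv} and Corollary~\ref{fibre} together give the trivialization
$p^{-1}(z) \times F_j \cong p^{-1}(F_j)$ asserted in \cite[Thm.~7.17, 7.20]{W}.
Equivariance is stated there for elements of $C_j(\BQ)$ acting trivially on the
base. The equivariance under all of $Q_j(\BQ)$ is what we use in the next
section.
\end{Rem}

\section{The map $p^K$ over the canonical strata}
\label{S4}

In this last section, we divide Theorem~\ref{triv} by arithmetic groups, and
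obtain (C) (Theorem~\ref{level}).

Let $K \subset G(\BA_f)$ be open and compact. For $\bullet \in \{BS, rBS, *\}$,
put
\[
M^\bullet := G(\BQ) \backslash \bigl( \FX^\bullet \times G(\BA_f)/K \bigr) \; .
\]
By Theorem~\ref{cont}, $p$ and $p^r$ induce continuous surjections
$p^K : M^{BS} \to M^*$ and $p^{r,K} : M^{rBS} \to M^*$. As $M^*$ is Hausdorff
\cite{BB}, these are the only continuous extensions of the identity of the
Shimura variety. The \emph{canonical strata} $M_j \subset M^*$ and
$e^K(Q) \subset M^{BS}$ are the images of $F_j \times G(\BA_f)/K$ and of
$e(Q) \times G(\BA_f)/K$. Those of $M^{rBS}$ are the images of the $e^K(Q)$.

Fix an admissible parabolic $Q_j$. For $g \in G(\BA_f)$, put
\begin{gather*}
\Gamma = \Gamma(g) := Q_j(\BQ) \cap gKg^{-1} \; , \\
\Gamma_C = \Gamma_C(g) := \{ \gamma \in \Gamma \cap C_j(\BQ) \; , \;
\gamma \text{ acts trivially on } \pi_0(\FX) \} \; .
\end{gather*}
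The group $\Gamma_C$ is arithmetic in $C_j(\BQ)$ and normal in $\Gamma$.
By~\eqref{F}, it acts trivially on $F_j$.

\begin{Lem} \label{free}
The action of $\Gamma/\Gamma_C$ on $F_j$ is properly discontinuous. It is free if
$K$ is neat \cite[0.6]{P}.
\end{Lem}

\begin{proof}
The group $Q_j/C_j$ is isogenous to $H_j$, so its real points act properly on
$D(H_j)$. The image of $\Gamma$ in $(Q_j/C_j)(\BR)$ is discrete, and the kernel
$\Gamma \cap C_j(\BQ)$ contains $\Gamma_C$ with finite index. This proves the
first claim.

If $K$ is neat, then the image of $\Gamma$ is torsion-free \cite[Sect.~17]{B}. An
element $\gamma \in \Gamma$ fixing a point of $F_j$ then lies in $C_j(\BQ)$, and
fixes an element of $\pi_0(\FX)$. The group $\pi_0(G(\BR))$ is Abelian
\cite[Sect.~14]{BT} and transitive on $\pi_0(\FX)$. So $\gamma$ fixes all of
$\pi_0(\FX)$, and belongs to $\Gamma_C$.
\end{proof}

\begin{Thm} \label{level}
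(a)~Over $M_j$, the map $p^K$ is the topological sum of the projections
\[
\Gamma(g) \backslash \bigl( \FZ_j^{BS} \times F_j \bigr) \longto
\Gamma(g) \backslash F_j \; ,
\]
where $g$ runs through representatives of $Q_j(\BQ) \backslash G(\BA_f)/K$. The
fibre over the class of $(z,gK)$ is
$\Stab_{\Gamma}(z) \backslash \FZ_j^{BS}$, and $\Stab_\Gamma(z)$ contains
$\Gamma_C$ with finite index. \\[0.1cm]
(b)~The pre-image of $M_j$ is the union of the $e^K(Q)$, for
$Q \in \adm^{-1}(Q_j)$. For such $Q$, the pre-images in $\FZ_j^{BS} \times F_j$ of
$e^K(Q)$ and of its closure are
\[
\coprod_{Q'} e_j(Q') \times F_j \quad \text{and} \quad
\coprod_{Q'} \overline{e_j(Q')} \times F_j \; ,
\]
where $Q'$ runs through the $Q_j(\BQ)$-conjugates of $Q$. \\[0.1cm]
(c)~Let $K$ be neat. Then $F_j \to \Gamma \backslash F_j$ is a covering, and the
base change of $p^K$ to $F_j$ is the trivial stratified fibration with fibre
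$\Gamma_C \backslash \FZ_j^{BS}$. In particular, $p^K$ is a locally trivial
stratified fibration over $M_j$. \\[0.1cm]
(d)~Statements (a)--(c) hold for $p^{r,K}$, with $\FZ_j^{rBS}$ in place of
$\FZ_j^{BS}$.
\end{Thm}

\begin{proof}
(a): suppose that $Q_k \succeq Q_j$ is conjugate to $Q_j$. The inclusion
$P_j \subset P_k$ is then an equality, so $W_j = W_k$. Taking normalizers, we get
$Q_j = Q_k$. Thus the neighbourhoods~\eqref{nbhd} meet no $G(\BQ)$-translate of
$F_j$ other than $F_j$, and the union of these translates is their topological
sum. By continuity of $p$, the same is true for the translates of $p^{-1}(F_j)$.
The stabilizer of $F_j$ is $Q_j(\BQ)$, and quotient maps by group actions are
open. Hence, as topological spaces,
\[
M_j = \coprod_g \Gamma(g) \backslash F_j \quad \text{and} \quad
(p^K)^{-1}(M_j) = \coprod_g \Gamma(g) \backslash p^{-1}(F_j) \; .
\]
Apply Theorem~\ref{triv}~(a), and Lemma~\ref{free} for the fibres.

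(b): the first claim follows from Theorem~\ref{cont}. The faces form a locally
finite family, as each corner contains only finitely many. So $e^K(Q)$ and its
closure pull back, on each copy of $\FX^{BS}$, to the unions of the
$e(\gamma Q \gamma^{-1})$ and of the $\overline{e(\gamma Q \gamma^{-1})}$, for
$\gamma \in G(\BQ)$. Recall that conjugate parabolics containing a common
parabolic are equal \cite[Sect.~4.3]{BT}. By (BS3), the closures belonging to
distinct conjugates of $Q$ are therefore disjoint. For the same reason, if
$\overline{e(\gamma Q \gamma^{-1})}$ meets $p^{-1}(F_j)$, then
$\gamma Q_j \gamma^{-1} = Q_j$, that is, $\gamma \in Q_j(\BQ)$. Now apply
Theorem~\ref{triv}~(a).

(c): since $\Gamma_C$ acts trivially on $F_j$,
\[
\Gamma \backslash \bigl( \FZ_j^{BS} \times F_j \bigr) =
(\Gamma/\Gamma_C) \backslash
\bigl( (\Gamma_C \backslash \FZ_j^{BS}) \times F_j \bigr) \; .
\]
By Lemma~\ref{free}, $F_j \to \Gamma \backslash F_j$ is a Galois covering with
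group $\Gamma/\Gamma_C$. The right hand side is the associated bundle with fibre
$\Gamma_C \backslash \FZ_j^{BS}$, and so becomes a product over $F_j$. By (b), the
strata become products as well.

(d): corners and closures of faces are saturated for
$\FX^{BS} \to \FX^{rBS}$, so their images are open and closed, respectively. The
above arguments thus apply unchanged, using Theorem~\ref{triv}~(b).
\end{proof}

In \cite[Prop.~6.17~(d), Cor.~6.18, Thm.~6.23~(c)]{W}, the stabilizer of $z$ at
neat level is given as $C_j(\BQ) \cap gKg^{-1}$. This group equals $\Gamma_C$ if
it acts trivially on $\pi_0(\FX)$, for instance if $\FX$ is connected. The
following example shows that neatness alone does not ensure this.

\begin{Ex} \label{ex}
Let $G$ be the restriction of scalars of $\mathrm{PGL}_2$ from $\BQ(\sqrt{5})$ to
$\BQ$, let $\FX = (\BC - \BR)^2$, and let $Q_j$ be the upper triangular subgroup.
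As $Q_j$ is solvable, $C_j = Q_j$ and $F_j = \pi_0(\FX)$. The principal
congruence subgroup $K$ of level $3$ is neat. For $\eta = (1+\sqrt{5})/2$, the
unit $v = -\eta^4 = 1 - 3\eta^2$ is totally negative and congruent to $1$ modulo
$3$. So $\mathrm{diag}(v,1)$ lies in $C_j(\BQ) \cap K$. It exchanges the upper and
the lower half plane in both factors, and hence fixes no point of $F_j$.
\end{Ex}

\end{document}
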